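\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\mD{\mathbb D}
\def\sL{\mathscr L}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sM{\mathscr M}
\def\1{\mathbf 1}
\def\e{\mathrm e}
\def\dif{\mathrm d}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels without a parametrix]
{Heat kernels for non-symmetric mixed L\'evy-type operators without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhang on the existence,
uniqueness, two-sided bounds and derivative bounds of heat kernels for
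time-dependent non-symmetric nonlocal operators with Dini continuous
coefficients. Levi's method is replaced by one weighted estimate for dyadic
frequency blocks, which follows from the maximum principle. In one borderline
case the fractional derivative bound of the original statement needs an extra
condition, and we determine this condition exactly.

\medskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} 35K08, 47G20, 60J35.

\noindent{\bf Keywords and Phrases:} Heat kernel, nonlocal operator, maximum
principle, Littlewood--Paley decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Chen and Zhang \cite{CZ}
on fundamental solutions of time-inhomogeneous nonlocal operators on $\R^d$.
We first recall their setting. All comparisons are with the arXiv version of
\cite{CZ} of October 2020.

Let $\phi$ be continuous and strictly increasing on $\R_+$, with $\phi(0)=0$,
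$\phi(1)=1$ and $c_0^\phi:=\int_0^\infty\frac{r^2\wedge1}{r\phi(r)}\dif r<\infty$.
Assume that, for some positive $c_1^\phi,c_2^\phi,\beta_1,\beta_2$,
\begin{equation}\label{scal}
c_1^\phi(R/r)^{\beta_1}\1_{\{R\le1\}}\le\phi(R)/\phi(r)\le c_2^\phi(R/r)^{\beta_2},
\qquad 0<r<R.
\end{equation}
There are three cases, each with its compensator $z^{(\phi)}$ and gauge
$\gamma^{(1)}$:
$$
\begin{array}{llll}
\text{Case 1:}&\int_0^1\frac{\dif r}{\phi(r)}<\infty,
 &z^{(\phi)}=0,&\gamma^{(1)}(r)=r\wedge1;\\[3pt]
\text{Case 2:}&\int_0^1\frac{\dif r}{\phi(r)}=\infty=\int_1^\infty\frac{\dif r}{\phi(r)},
 &z^{(\phi)}=z\1_{\{|z|\le1\}},&\gamma^{(1)}(r)=r^2\wedge1;\\[3pt]
\text{Case 3:}&\int_0^1\frac{\dif r}{\phi(r)}=\infty>\int_1^\infty\frac{\dif r}{\phi(r)},
 &z^{(\phi)}=z,&\gamma^{(1)}(r)=r^2\wedge r.
\end{array}
$$

Let $\ell$ be positive and continuous on $(0,1]$, and put $\ell(r)=\ell(1)$ for
$r\ge1$. We assume that either $\ell$ is increasing, slowly varying at zero and
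$\int_0^1\ell(r)\dif r/r<\infty$, or $r^{-\alpha}\ell(r)$ is slowly varying at
zero for some $\alpha\in(0,1]$. Let $\kappa$ be a Borel function on
$\R_+\times\R^d\times\R^d$ with
\begin{equation}\label{kappa}
\kappa_0^{-1}\le\kappa(t,x,z)\le\kappa_0,\qquad
|\kappa(t,x,z)-\kappa(t,y,z)|\le\ell^2(|x-y|).
\end{equation}
Put $J(z):=|z|^{-d}/\phi(|z|)$. The operator under study is
\begin{equation}\label{op}
\sL^\kappa_tf(x):=\int_{\R^d}\Delta_f(x,z)\kappa(t,x,z)\,\dif z
\end{equation}
in one of the following two situations.

\smallskip\noindent{\bf (H1)} $\kappa$ is even in $z$. Here $\gamma(r):=r^2\wedge1$ and
$$\Delta_f(x,z):=\tfrac12\big(f(x+z)+f(x-z)-2f(x)\big)J(z).$$

\noindent{\bf (H2)} $\kappa$ is not even in $z$. Here $\gamma:=\gamma^{(1)}$ and
$$\Delta_f(x,z):=\big(f(x+z)-f(x)-z^{(\phi)}\cdot\nabla f(x)\big)J(z).$$
In Case 2 it is required that
\begin{equation}\label{cancel}
\int_{|z|\le r}z\,\kappa(t,x,z)\,\dif z=0\quad\text{for all }r>0,
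\end{equation}
and in Cases 2 and 3 that
\begin{equation}\label{M}
M^\phi_\ell(R):=\int_0^R\frac1r\Big(\frac{\ell(r)}{\ell(R)}
+\frac{\phi(r)}{\phi(R)}\Big)\dif\phi(r)<\infty\quad\text{for }R>0.
\end{equation}

\noindent In both situations we assume
\begin{equation}\label{A}
\mathcal A_\phi:=\sup_{0<\lambda\le1}\int_0^\infty
\frac{\phi(\lambda)\gamma(r)}{r\phi(\lambda r)}\,\dif r<\infty .
\end{equation}
We call {\bf (H2)} with Case 2 the \emph{critical case}. There we read \eqref{op} as
$$\lim_{\eps\downarrow0}\int_{|z|>\eps}(f(x+z)-f(x))\kappa(t,x,z)J(z)\,\dif z.$$
By \eqref{cancel}, this equals \eqref{op} whenever \eqref{op} converges absolutely.

\medskip

For $\phi(r)=r^\alpha$ and H\"older continuous $\kappa$, the heat kernel was
constructed in \cite{CZ16,CZ18,J}. More general jump kernels are treated in
\cite{KSV,GS,MS}, and Dini coefficients in \cite{CZ}. All these papers use Levi's
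parametrix. In \cite{CZ} this requires two-sided and derivative bounds for the
kernels of the frozen operators, their continuous dependence on $\kappa$, the
convergence of the Levi series, and a modulus of continuity for its sum. The lower
bound is then obtained from exit times, the L\'evy system and chaining.

The present proof uses none of these. Its main features are as follows.
\begin{enumerate}[(i)]
\item One a priori estimate, Theorem \ref{T:key}, yields the existence and
continuity of the kernel, its upper bound and both derivative bounds, directly on
any bounded time interval.
\item That estimate and the lower bound both come from one comparison with an
explicit barrier, Corollary \ref{C:bar}.
\item No heat kernel estimate is used as an input, even for constant
coefficients, and no stochastic process appears.
\end{enumerate}
The idea is this. The part $v$ of a solution with frequencies of size $1/r$ is
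annihilated by convolution with a suitable probability density $\zeta$ of width
$r$, and the jump kernel dominates $c\zeta/\phi(r)$. Removing these jumps from the
operator preserves the maximum principle and produces a damping term
$-cv/\phi(r)$. The error caused by the dependence of $\kappa$ on $x$ has relative
size $\ell^2(r)$, which is summable over dyadic $r$.

Gaining decay by a positivity-preserving change of low frequencies is an idea of
Li \cite{Li}, who used it for the fractional heat semigroup. Frequency-localized
maximum principles go back to Wang and Zhang \cite{WZ}. Ling and Zhao \cite{LZ}
combined one with commutator bounds to prove Schauder estimates for stable-like
operators, and theirs is the closest method we know. Our lower bound adapts the
growth argument of Silvestre \cite{Si}. What we add is a weighted version of these
ideas that allows a Dirac mass as datum.

\medskip

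We use the following notation.
\begin{itemize}
\item $\Theta:=(d,\kappa_0,c_0^\phi,c_1^\phi,c_2^\phi,\beta_1,\beta_2,\mathcal A_\phi)$.
\item $\mD^T_0:=\{(t,x;s,y):t\ge0,\ 0<s-t<T,\ x,y\in\R^d\}$.
\item $\rho_\phi(t,x):=\big(t\phi^{-1}(t)^d+|x|^d\phi(|x|)\big)^{-1}$.
\item $\ell_\phi:=\ell\circ\phi^{-1}$,
$\Gamma_{\ell_\phi}(t):=\int_0^t\ell_\phi(r)\dif r/r$ and
$G:=\Gamma_{\ell_\phi}/\ell_\phi$.
\item $\widetilde M(R):=\int_0^{R\wedge1}\ell^2(r)r^{-1}\dif\phi(r)$, so that
$\widetilde M\le\|\ell\|_\infty^2M^\phi_\ell$.
\item $Q(r):=\frac{\phi(r)}r\int_r^1\frac{\dif u}{\phi(u)}$ for $0<r\le1$.
\end{itemize}

\begin{theorem}\label{T:main}
Assume \eqref{scal}, \eqref{kappa}, \eqref{A}, and {\bf (H1)} or {\bf (H2)}. There
is exactly one continuous function $p_{t,s}(x,y)$ on $\mD_0^\infty$ for which
$P_{t,s}f(x):=\int p_{t,s}(x,y)f(y)\dif y$ has the following properties. For
$f\in C_b^2(\R^d)$ and $s>0$, $P_{t,s}f(x)$ is bounded on $[0,s)\times\R^d$,
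$\sL_r^\kappa P_{t,s}f(x)$ exists,
\begin{equation}\label{EQ}
P_{t,s}f(x)=f(x)+\int_t^s\sL^\kappa_rP_{r,s}f(x)\,\dif r,
\end{equation}
and
\begin{enumerate}[\rm(i)]
\item $\lim_{t\downarrow t_0}|\sL_t^\kappa P_{t,s}f(x)-\sL^\kappa_tP_{t_0,s}f(x)|=0$
for $0\le t_0<s$ and $x\in\R^d$;
\item under {\bf (H2)} in Cases 2 and 3, $P_{t,s}f\in C^1(\R^d)$;
\item $\|P_{t,s}g-g\|_\infty\to0$ as $s-t\to0$, for bounded uniformly continuous $g$.
\end{enumerate}
For each $T>0$ there is $C=C(T,\ell,\Theta)$ such that {\bf (a)}--{\bf (c)} below
hold on $\mD_0^T$. The identities {\bf (d)}--{\bf (f)} hold for all times.
\begin{enumerate}[\bf(a)]
\item (Two-sided estimate)
$$C^{-1}(s-t)\rho_\phi(s-t,x-y)\le p_{t,s}(x,y)\le C(s-t)\rho_\phi(s-t,x-y).$$
\item (Fractional derivative estimate) Outside the critical case,
\begin{equation}\label{Fra}
\int_{\R^d}|\Delta_{p_{t,s}(\cdot,y)}(x,z)|\,\dif z\le C\,G(s-t)\rho_\phi(s-t,x-y),
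\end{equation}
and this remains true with $G$ replaced by $1$. In the critical case, \eqref{Fra}
holds if and only if
\begin{equation}\label{QG}
\sup_{0<r\le1}Q(r)/G(\phi(r))<\infty,
\end{equation}
and its constant then depends also on this supremum. In all cases,
$|\sL_r^\kappa p_{t,s}(\cdot,y)(x)|\le C\rho_\phi(s-t,x-y)$ for $r\ge0$.
\item (Gradient estimate) If $\widetilde M(1)<\infty$, in particular if \eqref{M}
holds, then $p_{t,s}(\cdot,y)\in C^1(\R^d)$ and
$$|\nabla_xp_{t,s}(x,y)|\le C\Big(\frac{s-t}{\phi^{-1}(s-t)}
+\widetilde M(\phi^{-1}(s-t))\Big)\rho_\phi(s-t,x-y).$$
\item (Conservativeness) $\int p_{t,s}(x,y)\dif y=1$.
\item (Chapman--Kolmogorov equation)
$\int p_{t,r}(x,z)p_{r,s}(z,y)\dif z=p_{t,s}(x,y)$ for $t<r<s$.
\item (Generator) $P_{t,s}f=f+\int_t^sP_{t,r}\sL_r^\kappa f\,\dif r$ for
$f\in C_b^2(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
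\item In \cite{CZ}, \eqref{Fra} is asserted in the critical case without
\eqref{QG}. This is false; see Example \ref{E}. The reason is that rescaling $z$
moves the cutoff in $z^{(\phi)}$, which leaves $\sL^\kappa_tf$ unchanged but
changes $\int|\Delta_f|\dif z$. Theorem \ref{T:main} gives \eqref{Fra} in every
instance in which it is true, and the integral defining $\sL^\kappa_rP_{t,s}f$
then converges absolutely. Otherwise \eqref{sub} is a substitute.
\item Boundedness of $P_{t,s}f$ is implicit in the uniqueness statement of
\cite{CZ}, which rests on a maximum principle for bounded functions. We have made
it explicit.
\item Part {\bf (c)} implies the gradient estimate of \cite{CZ}, which has
$M^\phi_\ell$ in place of $\widetilde M$. For $\phi(r)=r^\alpha$ and $\kappa$
H\"older continuous of order $\beta$ in $x$, it needs only $\alpha+\beta>1$,
whereas \eqref{M} forces $\alpha>1/2$.
\end{enumerate}
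\end{remark}

Section \ref{S:2} collects inequalities for the weights. Section \ref{S:3}
introduces bounded approximations of $\sL_t^\kappa$, the dyadic blocks and the
maximum principle. Theorem \ref{T:main} is proved in Section \ref{S:4}, except for
the criterion \eqref{QG}, which is treated in Section \ref{S:5}.

\section{Basic convolution inequalities}\label{S:2}

Fix $T>0$. We write $f\lesssim g$ if $f\le Cg$ with $C=C(T,\ell,\Theta)$, and
$f\asymp g$ if also $g\lesssim f$.

Potter's bound \cite[Theorem 1.5.6]{BGT} says that if $\ell_0$ is positive and
continuous on $(0,1]$ and slowly varying at zero, then
$\ell_0(u)/\ell_0(r)\le C_\delta\max\{u/r,r/u\}^\delta$ for every $\delta>0$.
Hence both classes of $\ell$ satisfy $\ell(u)\lesssim\ell(r)$ for $u\le2r$, and
$\sum_j\ell(2^{-j})<\infty$. Put $\omega(r):=\sup_{0<u\le r}\ell^2(u)$ and
$\omega(0):=0$. Then $\omega$ is increasing and constant on $[1,\infty)$, and
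\begin{equation}\label{om}
\omega\asymp\ell^2,\qquad\omega(2r)\lesssim\omega(r),\qquad
\sum_{j\ge0}\omega(2^{-j})<\infty.
\end{equation}

For integers $j\ge0$ set
$$
r_j:=2^{-j},\quad t_j:=\phi(r_j),\quad
\rho_j(x):=\frac1{(r_j+|x|)^d\phi(r_j+|x|)},\quad
\|f\|_{\rho_j}:=\sup_x\frac{|f(x)|}{\rho_j(x)}.
$$
Let $N:=d+\beta_2$. By \eqref{scal}, for $j\ge k\ge0$,
\begin{gather}
2^{(k-j)\beta_2}\lesssim t_j/t_k\lesssim2^{(k-j)\beta_1},\qquad
\rho_k\le\rho_j\le J,\qquad\rho_j\lesssim2^{(j-k)N}\rho_k,\label{tj}\\
\rho_k(x+z)\lesssim(1+|z|/r_k)^N\rho_k(x).\label{shift}
\end{gather}
By \eqref{A}, and since $\gamma\ge1$ on $[1,\infty)$,
\begin{equation}\label{int}
\int\gamma(|z|/r_j)J(z)\,\dif z+\int_{|z|>r_j}J(z)\,\dif z+\|\rho_j\|_1\lesssim1/t_j.
\end{equation}
The index attached to a time $\tau>0$ is $k(\tau):=\min\{j\ge0:t_j\le\tau\}$. For
$\tau\le T$ and $k=k(\tau)$,
\begin{equation}\label{ktau}
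t_k\le\tau\lesssim t_k,\qquad r_k\le\phi^{-1}(\tau)\lesssim r_k,\qquad
\rho_k\asymp\rho_\phi(\tau,\cdot).
\end{equation}
For $\tau\ge1$ this uses $\log\phi^{-1}(\tau)\le c_0^\phi\tau$. If $\psi$ is a
Schwartz function, we write $\psi_j(x):=r_j^{-d}\psi(x/r_j)$.

\begin{lemma}\label{L:conv}
\begin{enumerate}[\rm(i)]
\item For a Schwartz function $\psi$ and $j\ge k$, with constants depending also
on $\psi$,
$$|\psi_j|\lesssim t_j\rho_j,\qquad|\psi_j|*\rho_k\lesssim\rho_k,\qquad
\big(\omega(|\cdot|)|\psi_j|\big)*\rho_k\lesssim\omega(r_j)\rho_k.$$
\item If $0\le h\lesssim J$, then $\rho_j*h\lesssim(\|h\|_1+1/t_j)\rho_j$.
\item Let $h_j(x):=\omega(|x|)\rho_j(x)$ and $H(\sigma):=\|h_{k(\sigma)}\|_1$. Then
$\Omega(\tau):=\int_0^\tau H(\sigma)\dif\sigma$ is finite. It tends to $0$ as
$\tau\downarrow0$, at a rate depending only on $\omega$ and $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
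(i) We have $t_j\rho_j(z)\gtrsim r_j^{-d}(1+|z|/r_j)^{-N}$. By \eqref{shift} and
\eqref{om}, the ratios $\rho_k(x-z)/\rho_k(x)$ and $\omega(|z|)/\omega(r_j)$ grow
at most polynomially in $|z|/r_j$. The rapid decay of $\psi$ gives the three claims.

(ii) If $|z|\le(r_j+|x|)/2$, then $\rho_j(x-z)\lesssim\rho_j(x)$. Otherwise
$h(z)\lesssim\rho_j(x)$. So $\rho_j(x-z)h(z)\lesssim\rho_j(x)(h(z)+\rho_j(x-z))$.
Integrate in $z$ and use \eqref{int}.

(iii) Cutting $\R^d$ along the spheres of radii $r_0,\dots,r_j$ gives
$$t_j\|h_j\|_1\lesssim\sum_{i=0}^j\omega(r_i)\frac{t_j}{t_i}
\lesssim\sum_{i=0}^j\omega(r_i)2^{(i-j)\beta_1}=:\bar\omega_j,$$
and $\sum_j\bar\omega_j<\infty$ by \eqref{om}. The set
$\{\sigma\le T:k(\sigma)=j\}$ has length $\lesssim t_j$. Hence
$\Omega(\tau)\lesssim\sum_{j\ge k(\tau)}\bar\omega_j$. Finally,
$2^{-k(\tau)\beta_2}\lesssim\tau$ by \eqref{tj}.
\end{proof}

\section{Operators with frozen coefficients}\label{S:3}

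\subsection{Action on smooth functions}

Call a bounded Borel function $a(z)$ \emph{admissible} if it is even under
{\bf (H1)}, and satisfies \eqref{cancel} in the critical case. Define $\sL^a$ by
\eqref{op} with $a$ in place of $\kappa$. The admissible functions form a vector
space that contains every $\kappa(t,\xi,\cdot)$ and every bounded even function.
For even integrable $\mu$ with $0\le\mu\lesssim J$, put
$$\sB_\mu f:=\mu*f-\|\mu\|_1f.$$
On $C_b^2(\R^d)$ this operator equals $\sL^{\mu/J}$.

In the critical case, let $\Delta_f^j$ be $\Delta_f$ with $\1_{\{|z|\le1\}}$
replaced by $\1_{\{|z|\le r_j\}}$. In the other cases let $\Delta^j_f:=\Delta_f$.
Condition \eqref{cancel} says that $za(z)$ has mean zero on almost every sphere
centered at $0$. So $\sL^af(x)=\int\Delta^j_f(x,z)a(z)\dif z$ for $f\in C_b^2$ and
every $j$.

\begin{lemma}\label{L:smooth}
Let $j\ge k$ and $|f|+r_j|\nabla f|+r_j^2|\nabla^2f|\le\rho_k$. Then, for
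admissible $a$,
$$\int|\Delta^j_f(x,z)|\,\dif z\lesssim\rho_k(x)/t_j,\qquad
|\sL^af|\lesssim\|a\|_\infty\rho_k/t_j.$$
\end{lemma}

\begin{proof}
Use Taylor's formula and \eqref{shift} for $|z|\le r_j$, and the triangle
inequality for $|z|>r_j$. This gives
$$|\Delta^j_f(x,z)|\lesssim\Big(\gamma(|z|/r_j)\rho_k(x)
+\1_{\{|z|>r_j\}}\big(\rho_k(x+z)+\rho_k(x-z)\big)\Big)J(z).$$
Now apply \eqref{int}, and Lemma \ref{L:conv}(ii) with $h=J\1_{\{|z|>r_j\}}$.
\end{proof}

Taylor's formula also gives the integrable majorant
\begin{equation}\label{maj}
\sup_x|\Delta_f(x,z)|\lesssim\|f\|_{C_b^2}\,\gamma(|z|)J(z).
\end{equation}

\subsection{Bounded approximations}

Fix a probability density $\eta\in C_c^\infty(B_1)$. For a \emph{level}
$n\in\mathbb N\cup\{\infty\}$ and a freezing point $\xi\in\R^d$, define
$$
\sA^{n,\xi}_tf:=\sL^{\kappa(t,\xi,\cdot)}(\eta_n*f)+K\sB_{\rho_n\1_{B_{r_n}}}f
\quad(n<\infty),\qquad\sA_t^{\infty,\xi}:=\sL^{\kappa(t,\xi,\cdot)}.
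$$
Put $\sA^n_tf(x):=\sA_t^{n,x}f(x)$, so that $\sA^\infty_t=\sL^\kappa_t$.

\begin{lemma}\label{L:app}
One can choose $K=K(\Theta)$ so that, for $n<\infty$ and bounded $f$,
$$\sA^{n,\xi}_tf(x)=\int(f(x+z)-f(x))\nu^{n,\xi}_t(z)\,\dif z,\qquad
\kappa_0^{-1}\rho_n\le\nu^{n,\xi}_t\lesssim\rho_n.$$
For $f\in C_b^2$, we have $\|\sA^{n,\xi}_tf\|_\infty\lesssim\|f\|_{C_b^2}$, the
function $\sL^\kappa_tf$ is uniformly continuous, and $\sA_t^nf\to\sL_t^\kappa f$
uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $a=\kappa(t,\xi,\cdot)$ and $g=\sL^a\eta_n$. Lemmas \ref{L:conv}(i) and
\ref{L:smooth}, with $j=k=n$, give $|g|\lesssim\rho_n$ and, by Fubini's theorem,
$\sL^a(\eta_n*f)=g*f$. Taking $f=1$ shows $\int g=0$. For $|z|\ge r_n$, both
$\eta_n$ and $\nabla\eta_n$ vanish at $-z$, so
$$g(-z)=\int\eta_n(w-z)a(w)J(w)\,\dif w\ge\kappa_0^{-1}\rho_n(z).$$
Thus $\nu^{n,\xi}_t(z):=g(-z)+K\rho_n(z)\1_{\{|z|<r_n\}}$ has the stated bounds
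when $K$ is large. The last sentence of the lemma follows from \eqref{maj},
\eqref{kappa} and dominated convergence, since $f$ and $\nabla f$ are uniformly
continuous.
\end{proof}

\subsection{Dyadic blocks}

Fix a real Schwartz function $\chi$ with $\hat\chi=1$ on $B_1$ and $\hat\chi=0$
outside $B_2$. At level $n$, let $S_jf:=\chi_j*f$ for $j<n$, and $S_nf:=f$. Given
an integer $k$ with $0\le k\le n$, put
$$
\Pi_k:=S_k,\qquad\Pi_j:=S_j-S_{j-1}\quad(k<j\le n),\qquad
[f]_k:=\sum_{j=k}^n\frac{\|\Pi_jf\|_{\rho_k}}{t_j}.
$$
The index $j$ is always finite. Each $\Pi_j$ is convolution with a measure $\pi_j$.
This measure is $\psi_j(z)\dif z$, where $\psi$ is one of four fixed Schwartz
functions, plus $\delta_0$ if $j=n$. For $j<n$ we have $\Pi_jf=\chi_{j+1}*\Pi_jf$,
so Lemma \ref{L:conv}(i) gives
\begin{equation}\label{Bern}
r_j\|\nabla\Pi_jf\|_{\rho_k}+r_j^2\|\nabla^2\Pi_jf\|_{\rho_k}
\lesssim\|\Pi_jf\|_{\rho_k}.
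\end{equation}

\begin{lemma}\label{L:block}
Let $f\in C_b(\R^d)$ and $[f]_k<\infty$. Then
\begin{equation}\label{series}
\sA^{n,\xi}_tf=\sum_{j=k}^n\sA^{n,\xi}_t\Pi_jf,\qquad
\|\sA^{n,\xi}_t\Pi_jf\|_{\rho_k}\lesssim\|\Pi_jf\|_{\rho_k}/t_j,
\end{equation}
and on such $f$ the operator $\sA^{n,\xi}_t$ commutes with convolution by Schwartz
functions. Moreover,
\begin{gather}
|f|\le t_k[f]_k\,\rho_k,\qquad|\sA_t^{n,\xi}f|\lesssim[f]_k\,\rho_k,\label{size}\\
|(\sA_t^{n,\xi}-\sA_t^{n,\xi'})f|\lesssim\omega(|\xi-\xi'|)[f]_k\,\rho_k.\label{diff}
\end{gather}
If $n=\infty$, then $|\sL^af|\lesssim\|a\|_\infty[f]_k\rho_k$ for admissible $a$,
and outside the critical case $\int|\Delta_f(x,z)|\dif z\lesssim[f]_k\rho_k(x)$.
\end{lemma}

\begin{proof}
The series $f=\sum_j\Pi_jf$ converges uniformly, and $t_j\le t_k$. This gives the
bound on $|f|$.

Up to a factor $C\|\Pi_jf\|_{\rho_k}$, the hypothesis of Lemma \ref{L:smooth}
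holds for $\Pi_jf$ when $j<n$, and for $\eta_n*\Pi_jf$ when $j\le n<\infty$. This
follows from \eqref{Bern} and Lemma \ref{L:conv}(i). The only term not covered is
$\sB_{\rho_n\1_{B_{r_n}}}\Pi_nf$, and Lemma \ref{L:conv}(ii) with $h=\rho_n$
bounds it. This proves the inequality in \eqref{series}. Taking
$a=\kappa(t,\xi,\cdot)-\kappa(t,\xi',\cdot)$ gives the blockwise form of
\eqref{diff}.

It remains to justify the summation when $n=\infty$. Outside the critical case,
$\Delta_f=\sum_j\Delta_{\Pi_jf}$ pointwise, hence in $L^1(\dif z)$ by Lemma
\ref{L:smooth}. Under {\bf (H2)} in Case 3 this uses the uniform convergence of
$\sum_j\nabla\Pi_jf$. That follows from \eqref{Bern}, because restricting the
first integral in \eqref{int} to $1<|z|<2$ gives $1/r_j\lesssim1/t_j$.

In the critical case, $a_\eps:=a\1_{\{|z|>\eps\}}$ is admissible and $\sL^{a_\eps}$
is bounded on $C_b$. So $\sL^{a_\eps}f=\sum_j\sL^{a_\eps}\Pi_jf$, and we let
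$\eps\downarrow0$ by dominated convergence.

Commutation with a Schwartz function $\psi$ holds for each block by Fubini's
theorem. It passes to the sum because $\sum_j\psi*\Pi_jf$ converges in $C_b^2$.
\end{proof}

\subsection{A maximum principle}

Set $\kappa(t,\cdot,\cdot):=\kappa(0,\cdot,\cdot)$ for $t<0$. Fix $s$ and a level
$n$, and use the reversed time $\sigma=s-t$. Consider
\begin{equation}\label{Mop}
\sM_\sigma f(x):=\sA^{n,\xi(\sigma,x)}_{s-\sigma}f(x)-\sB_\mu f(x).
\end{equation}
Here $\xi(\sigma,x)$ is arbitrary, and $\mu$ is even with
$0\le\mu\le\kappa_0^{-1}\rho_j$ for some $j\le n$. The jump kernel of $\sM_\sigma$
is nonnegative, by Lemma \ref{L:app} or \eqref{kappa}. So $\sM_\sigma f(x)\le0$ at
a global maximum $x$ of $f$, whenever it exists.

Call $v\in C_b([\sigma_0,\tau]\times\R^d)$ \emph{regular} if, for each $x$, the
function $v(\cdot,x)$ is locally absolutely continuous on $(\sigma_0,\tau]$, the
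quantities $\sM_\sigma v(\sigma')(x)$ exist, and
$$\lim_{\sigma\uparrow\sigma'}\sM_\sigma\big(v(\sigma)-v(\sigma')\big)(x)=0,
\qquad\sigma'\in(\sigma_0,\tau].$$
Relations involving $\partial_\sigma$ are meant for every $x$ and almost every
$\sigma$. The next proof is the standard one, as in \cite[Section 4.3]{CZ}, with a
bounded penalty function.

\begin{lemma}\label{L:max}
If $v$ is regular, $\partial_\sigma v\le\sM_\sigma v$ and $v(\sigma_0)\le0$, then
$v\le0$.
\end{lemma}

\begin{proof}
Otherwise $v(\sigma_1,x_1)>\delta(\tau-\sigma_0)$ for some point and some
$\delta>0$. Take $g\in C_c^\infty$ with $0\le g\le1$ and $g=1$ on $B_1$, and let
$g_R=g(\cdot/R)$. By \eqref{maj} and dominated convergence, $\sM_\sigma g_R\to0$
uniformly in $(\sigma,x)$ as $R\to\infty$. Fix $R>|x_1|$ with
$\|v\|_\infty|\sM_\sigma g_R|\le\delta/2$.

The function $v-\delta(\sigma-\sigma_0)-\|v\|_\infty(1-g_R)$ attains a positive
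maximum at some $(\sigma',x')$ with $\sigma'>\sigma_0$. Hence
$\sM_\sigma v(\sigma')(x')\le\delta/2$ for all $\sigma$. As $\sigma\uparrow\sigma'$,
regularity gives
$$\delta(\sigma'-\sigma)\le v(\sigma',x')-v(\sigma,x')
\le(\delta/2+o(1))(\sigma'-\sigma),$$
a contradiction.
\end{proof}

\begin{corollary}\label{C:bar}
Let $0\le\sigma_0<\tau\le T$ and $k=k(\tau)\wedge n$. Let $v$ be regular and satisfy
$\partial_\sigma v=\sM_\sigma v-\lambda v+E$ with a constant $\lambda\ge0$. For
$b_0\ge0$ and an integrable function $b\ge0$, put
$$I:=\e^{-\lambda(\tau-\sigma_0)}b_0
+\int_{\sigma_0}^\tau\e^{-\lambda(\tau-\sigma)}b(\sigma)\,\dif\sigma.$$
\begin{enumerate}[\rm(i)]
\item If $|v(\sigma_0)|\le b_0\rho_k$ and $|E(\sigma)|\le b(\sigma)\rho_k$, then
$|v(\tau)|\lesssim I\rho_k$.
\item If $v(\sigma_0)\ge b_0\rho_k$ and $E(\sigma)\ge b(\sigma)\rho_k$, then
$v(\tau)\gtrsim I\rho_k$.
\end{enumerate}
\end{corollary}

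\begin{proof}
Multiplying by $\e^{\lambda\sigma}$, we may assume $\lambda=0$. Let
$w:=\eta_k*\rho_k$. By \eqref{shift} and Lemmas \ref{L:conv}(i) and \ref{L:smooth},
there is $C_0$ with $C_0^{-1}\rho_k\le w\le C_0\rho_k$ and
$|\sM_\sigma w|\le C_0w/t_k$. The functions
$$V_\pm(\sigma):=\big(C_0\e^{C_0\sigma/t_k}\big)^{\pm1}
\Big(b_0+\int_{\sigma_0}^\sigma b\Big)w$$
satisfy $(\partial_\sigma-\sM_\sigma)V_-\le b\rho_k\le(\partial_\sigma-\sM_\sigma)V_+$.
Apply Lemma \ref{L:max} to $\pm v-V_+$ in (i) and to $V_--v$ in (ii), and recall
that $\tau\lesssim t_k$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:4}

\subsection{The a priori estimate}

Fix a pole $(s,y)$ and a level $n$. The hypotheses are invariant under translation,
so we place $y$ at the origin. Write $k_n(\tau):=k(\tau)\wedge n$.

A \emph{solution of level $n$ and mass $m\in\R$} is a continuous map
$u:(0,\infty)\to C_b(\R^d)$ with three properties. First,
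$[u(\tau)]_{k_n(\tau)}$ is bounded on every interval $(0,T]$. Second,
\begin{equation}\label{sol}
u(\tau,x)-u(\tau',x)=\int_{\tau'}^\tau\sA^n_{s-\sigma}u(\sigma)(x)\,\dif\sigma,
\qquad0<\tau'<\tau.
\end{equation}
Third, as $\tau\downarrow0$, $u(\tau)\to m\eta_n$ uniformly if $n<\infty$, and
$\int u(\tau,x)\dif x\to m$ if $n=\infty$.

\begin{theorem}\label{T:key}
Let $u$ be such a solution, $0<\tau\le T$ and $k=k_n(\tau)$. Then, uniformly in the
level and the pole,
\begin{equation}\label{key}
\|\Pi_ju(\tau)\|_{\rho_k}\lesssim|m|\,t_j\big(4^{k-j}+\omega(r_j)\big),
\qquad k\le j\le n.
\end{equation}
In particular, $[u(\tau)]_k\lesssim|m|$.
\end{theorem}

\begin{proof}
Let $\theta\in(0,1/2]$ and $\Lambda\ge0$, to be chosen at the end. Until then,
implicit constants do not depend on them. Put
$$B:=\sup_{0<\sigma\le T}\e^{-\Lambda\sigma}[u(\sigma)]_{k_n(\sigma)}<\infty.$$
Fix $\tau,k,j$ as in the statement and let $v(\sigma):=\pi_j*u(\sigma)$ for
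$0<\sigma\le\tau$.

\smallskip
(i) \emph{The equation for $v$.} Frozen operators commute with $\Pi_j$, so for
every $\xi$,
$$\partial_\sigma v=\sA^{n,\xi}_{s-\sigma}v
+\Pi_j\big[(\sA^n_{s-\sigma}-\sA^{n,\xi}_{s-\sigma})u(\sigma)\big].$$
At the point $(\sigma,x)$ we use this with $\xi=0$ if $\sigma<\theta\tau$, and with
$\xi=x$ if $\sigma\ge\theta\tau$. Call the last term $E(\sigma,x)$.

Fix an even Schwartz probability density $\zeta$ with $\hat\zeta$ supported in
$B_{1/2}$. For instance, normalize the square of a real even Schwartz function with
spectrum in $B_{1/4}$. By Lemma \ref{L:conv}(i) there is $c>0$, independent of $j$,
with $c\zeta_j/t_j\le\kappa_0^{-1}\rho_j$. If $j>k$, then $\hat\pi_j$ vanishes on
$B_{1/(2r_j)}$, so $\zeta_j*v=0$. In this case take $\mu=c\zeta_j/t_j$ and
$\lambda=c/t_j$. If $j=k$, take $\mu=0$ and $\lambda=0$. Either way
$\sB_\mu v=-\lambda v$, so with $\sM_\sigma$ as in \eqref{Mop},
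$$\partial_\sigma v=\sM_\sigma v-\lambda v+E.$$

(ii) \emph{The initial value.} If $n<\infty$, then $v(\sigma)\to m\pi_j*\eta_n$
uniformly as $\sigma\downarrow0$. If $n=\infty$, then \eqref{size} shows that
$u(\sigma)$ is bounded in $L^1$ and that $\int_{|x|>\delta}|u(\sigma)|\to0$ for
each $\delta>0$. So $v(\sigma)$ tends uniformly to $m$ times the density of
$\pi_j$. In both cases Lemma \ref{L:conv}(i) gives
\begin{equation}\label{v0}
|v(0)|\lesssim|m|\,t_j\rho_j.
\end{equation}
By \eqref{sol} and \eqref{size}, $u$ is locally Lipschitz in $\sigma>0$ with values
in $C_b$. The operators $\sM_\sigma\Pi_j$ are bounded for the supremum norm,
uniformly in $\sigma$. Hence $v$ is regular on $[0,\tau]$.

\smallskip
(iii) \emph{The error term.} Let $k':=k_n(\sigma)$. By \eqref{diff},
$$|E(\sigma,x)|\lesssim B\e^{\Lambda\sigma}
\int\omega(|x-z-\xi|)\rho_{k'}(x-z)\,|\pi_j|(\dif z).$$
For $\sigma<\theta\tau$ the integral is $|\pi_j|*h_{k'}(x)$. We bound it by Lemma
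\ref{L:conv}(i) and (ii), noting that $\|h_{k'}\|_1\le H(\sigma)$. A Dirac mass
occurs only if $j=n$, and it contributes $h_{k'}\lesssim\rho_n$. Thus
\begin{equation}\label{early}
|E(\sigma)|\lesssim B\e^{\Lambda\sigma}\big(1+t_jH(\sigma)\big)\rho_j,
\qquad\sigma<\theta\tau.
\end{equation}
For $\sigma\ge\theta\tau$, \eqref{tj} and \eqref{ktau} bound $k'-k$ in terms of
$\theta$, so $\rho_{k'}\le C_\theta\rho_k$. Since now $\xi=x$, Lemma
\ref{L:conv}(i) gives
\begin{equation}\label{late}
|E(\sigma)|\lesssim C_\theta B\e^{\Lambda\sigma}\omega(r_j)\rho_k,
\qquad\theta\tau\le\sigma\le\tau.
\end{equation}

(iv) \emph{Absorption.} Insert \eqref{v0}--\eqref{late} in Corollary
\ref{C:bar}(i), using $\rho_j\lesssim2^{(j-k)N}\rho_k$. In the resulting bound we
may take $\lambda=c/t_j$ also for $j=k$, because $\tau\lesssim t_k$. We obtain
$$
\frac{\|v(\tau)\|_{\rho_k}}{\e^{\Lambda\tau}t_j}\lesssim
2^{(j-k)N}\e^{-c\tau/(2t_j)}
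\Big(|m|+B\frac{\theta\tau}{t_j}+B\,\Omega(\theta T)\Big)
+\frac{C_\theta B\,\omega(r_j)}{1+\Lambda t_j}.
$$
If $j>k$, then $k=k(\tau)$, so $\tau/t_j\gtrsim2^{(j-k)\beta_1}$ and the
exponential beats every power of $2^{j-k}$. Hence, for all $j\ge k$,
\begin{equation}\label{pre}
\frac{\|\Pi_ju(\tau)\|_{\rho_k}}{\e^{\Lambda\tau}t_j}\lesssim
4^{k-j}\Big(|m|+B\big(\theta+\Omega(\theta T)\big)\Big)
+\frac{C_\theta B\,\omega(r_j)}{1+\Lambda2^{-j\beta_2}}.
\end{equation}
Sum over $j$ and take the supremum over $\tau$:
$$B\le C|m|+CB\Big(\theta+\Omega(\theta T)
+C_\theta\sum_{j\ge0}\frac{\omega(r_j)}{1+\Lambda2^{-j\beta_2}}\Big).$$
By Lemma \ref{L:conv}(iii) and \eqref{om}, we can choose first $\theta$ small and
then $\Lambda$ large so that the last term is at most $B/2$. Then $B\lesssim|m|$,
and \eqref{pre} becomes \eqref{key}.
\end{proof}

\subsection{Construction of $p_{t,s}$}

Let $n<\infty$. By Lemmas \ref{L:app} and \ref{L:conv}(ii), the operators
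$\sA^n_t$ map $C_b$ to itself and are bounded, uniformly in $t$, both for
$\|\cdot\|_\infty$ and for $\|\cdot\|_{\rho_n}$. So the exponential series
$$P^n_{t,s}f(x):=f(x)+\sum_{i\ge1}\int_{t<\sigma_1<\dots<\sigma_i<s}
\sA^n_{\sigma_1}\cdots\sA^n_{\sigma_i}f(x)\,\dif\sigma_1\cdots\dif\sigma_i$$
converges in each of these norms in which $f$ is finite. Clearly $P^n_{t,s}1=1$,
and Fubini's theorem gives
\begin{equation}\label{Pn}
P^n_{t,r}P^n_{r,s}=P^n_{t,s},\qquad
P^n_{t,s}f-f=\int_t^s\sA_r^nP^n_{r,s}f\,\dif r=\int_t^sP^n_{t,r}\sA^n_rf\,\dif r.
\end{equation}
By Lemma \ref{L:max}, $P^n_{t,s}$ is a positive contraction on $C_b$. Define
$$p^n_{t,s}(x,y):=P^n_{t,s}[\eta_n(\cdot-y)](x)\ge0.$$
Then $u(\tau,x)=p^n_{s-\tau,s}(y+x,y)$ is a solution of level $n$ and mass $1$.
Indeed, $[f]_k\le C_n\|f\|_{\rho_n}$ for $k\le n$. Moreover
$\int\sA^{n,0}_{s-\sigma}u(\sigma)\dif x=0$ by Lemma \ref{L:app}. Integrating
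\eqref{sol} in $x$ and using \eqref{diff} and Theorem \ref{T:key}, we get
\begin{equation}\label{mass}
\Big|\int u(\tau,x)\,\dif x-1\Big|\lesssim\Omega(\tau),\qquad\tau\le T.
\end{equation}

Now let $n_i\to\infty$ and $(s_i,y_i)\to(s,y)$, and put
$u_i(\tau,x):=p^{n_i}_{s-\tau,s_i}(y+x,y_i)$. Apply Theorem \ref{T:key} with pole
$(s_i,y_i)$. For $\tau$ in a compact subset of $(0,\infty)$ and $i$ large, the
$u_i$ are bounded by a fixed multiple of $\rho_0$ and are uniformly Lipschitz in
$\tau$. They are equicontinuous in $x$, because $\|u_i-\chi_j*u_i\|_\infty=O(t_j)$
uniformly for large $j<n_i$. By the Arzel\`a--Ascoli theorem, a subsequence
converges to some $u\ge0$, uniformly in $x$ and locally uniformly in $\tau>0$.

Each fixed block of $u_i(\tau)$ then converges in $C_b^2$. So $u$ satisfies
\eqref{key} with $n=\infty$ and $m=1$. This holds first for $\tau\notin\{t_j\}$,
where $k(\cdot)$ is locally constant, and then for all $\tau$ by right continuity.
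By Lemma \ref{L:app}, the series \eqref{series} for
$\sA^{n_i}_{s-\sigma}u_i(\sigma)$ converges term by term to the series for
$\sA^\infty_{s-\sigma}u(\sigma)$ when $\sigma\notin\{t_j\}$, and \eqref{key}
dominates it. So \eqref{sol} and \eqref{mass} pass to the limit, and $u$ is a
solution of level $\infty$ and mass $1$.

There is only one such solution, since the difference of two has mass $0$ and
vanishes by Theorem \ref{T:key}. From now on $u$ denotes this solution, and we define
$$p_{s-\tau,s}(y+x,y):=u(\tau,x).$$
As the limit does not depend on the subsequence, $p^{n_i}(Z_i)\to p(Z)$ whenever
$n_i\to\infty$ and $Z_i\to Z$ in $\mD_0^\infty$. Given $Z_i\to Z$, we can choose
$n_i\ge i$ with $|p^{n_i}(Z_i)-p(Z_i)|<1/i$. Hence $p$ is continuous.

\subsection{Upper bound, gradient and fractional derivative estimates}

Let $\tau=s-t\le T$ and $k=k(\tau)$. Since $[u(\tau)]_k\lesssim1$, Lemma
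\ref{L:block} and \eqref{ktau} give the upper bound in {\bf (a)}, and
\begin{equation}\label{La}
|\sL^ap_{t,s}(\cdot,y)(x)|\lesssim\|a\|_\infty\,\rho_k(x-y)
\quad\text{for admissible }a.
\end{equation}
Outside the critical case they also give \eqref{Fra} with $1$ in place of $G$.

By \eqref{tj}, there is an integer $q$ with $t_{j+q}\le t_j/2$ for all $j$. Then
$$\Gamma_{\ell_\phi}(\tau)\ge\int_{t_{k+q}}^{t_k}\ell_\phi(r)\frac{\dif r}r
\gtrsim\ell(r_k)\asymp\ell_\phi(\tau).$$
So $G\gtrsim1$. This proves {\bf (b)}, apart from the criterion \eqref{QG}.

For {\bf (c)}, note that $t_j\le2\int_{r_{j+q}}^{r_j}\dif\phi$, and that
$\omega(r_j)/r_j\lesssim\ell^2(r)/r$ on $[r_{j+q},r_j]$. By \eqref{Bern} and
\eqref{key},
$$\sum_{j\ge k}\|\nabla\Pi_ju(\tau)\|_{\rho_k}
\lesssim\sum_{j\ge k}\frac{t_j}{r_j}\big(4^{k-j}+\omega(r_j)\big)
\lesssim\frac{t_k}{r_k}+\widetilde M(r_k).$$
If $\widetilde M(1)<\infty$, the series of gradients converges uniformly, and
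{\bf (c)} follows from \eqref{ktau}.

We also record that, for fixed $\tau$ and uniformly in the pole,
\begin{equation}\label{cont}
[u(\tau')-u(\tau)]_k\to0\quad\text{as }\tau'\to\tau.
\end{equation}
Indeed, $k(\tau')\in\{k,k+1\}$ for $\tau'$ near $\tau$. Each term of the sum is
$O(|\tau'-\tau|)$ by \eqref{sol} and \eqref{size}, and \eqref{key} controls the tail.

\subsection{The equations and uniqueness}

Let $f_n\in C_b$ converge uniformly to a uniformly continuous $f$. Then
$\|f_n-\eta_n*f\|_\infty\to0$, and
$P^n_{t,s}(\eta_n*f)(x)=\int p^n_{t,s}(x,y)f(y)\dif y$. The upper bound in
{\bf (a)} holds for $p^n$ once $n\ge k(s-t)$. So dominated convergence gives
$P^n_{t,s}f_n\to P_{t,s}f$ pointwise. Taking $f_n=1$ proves {\bf (d)}. Taking
$f_n=p^n_{r,s}(\cdot,y)$ and $f_n=\sA^n_rf$ in \eqref{Pn} proves {\bf (e)} and
{\bf (f)}.

By {\bf (d)} and the upper bound, for every $\delta>0$,
$$|P_{t,s}g(x)-g(x)|\le\sup_{|z|\le\delta}|g(x+z)-g(x)|
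+C(s-t)\|g\|_\infty\int_{|z|>\delta}J(z)\,\dif z.$$
This gives (iii). Property (ii) follows from {\bf (c)} by differentiating under the
integral.

For bounded $f$, Fubini's theorem and {\bf (b)} give
$$\sL^\kappa_rP_{t,s}f(x)=\int\sL^\kappa_rp_{t,s}(\cdot,y)(x)f(y)\,\dif y.$$
In the critical case, first replace $\kappa$ by $\kappa\1_{\{|z|>\eps\}}$ and then
let $\eps\downarrow0$ using \eqref{La}. Now (i) follows from \eqref{cont} and
\eqref{size}. Also, \eqref{sol} gives
$$P_{t,s}f-P_{t',s}f=\int_t^{t'}\sL^\kappa_rP_{r,s}f\,\dif r,\qquad t<t'<s.$$
For $f\in C_b^2$, {\bf (d)} allows us to subtract the constant $f(x)$ from $f$.
So by \eqref{La},
$$|\sL^\kappa_rP_{r,s}f(x)|\lesssim\|f\|_{C_b^2}\int(|z|\wedge1)\rho_{k(s-r)}(z)\,\dif z.$$
This is integrable in $r$ up to $s$, by the proof of Lemma \ref{L:conv}(iii) with
$r\wedge1$ in place of $\omega(r)$. Letting $t'\uparrow s$ and using (iii), we
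obtain \eqref{EQ}.

Suppose that $\tilde p$ is another kernel with the defining properties. For
$f\in C_c^\infty$, put $v(\sigma):=P_{s-\sigma,s}f-\tilde P_{s-\sigma,s}f$ and
$v(0):=0$. This function is bounded. It is continuous on $[0,s]\times\R^d$ by (iii)
and the continuity of the kernels. By \eqref{EQ} and (i), it is a regular solution
of $\partial_\sigma v=\sL^\kappa_{s-\sigma}v$. Lemma \ref{L:max}, applied to
$\pm v$, gives $v=0$. Hence $\tilde p=p$.

\subsection{Proof of the lower bound}

Let $\tau\le T$ and $k=k(\tau)$. The upper bound gives
$u(\sigma,x)\lesssim\sigma J(x)$. By \eqref{mass} and \eqref{int}, there is
$\theta=\theta(T,\ell,\Theta)\in(0,1)$ such that
$$\int_{|x|\le r_k}u(\sigma,x)\,\dif x\ge1-C\,\Omega(\theta T)-C\theta\tau/t_k\ge1/2,
\qquad\sigma\le\theta\tau.$$
Take $\mu=\kappa_0^{-1}\rho_k$ and $\xi(\sigma,x)=x$ in \eqref{Mop}, and let
$\lambda=\|\mu\|_1\lesssim1/\tau$. Then
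$$\partial_\sigma u=\sM_\sigma u-\lambda u+\mu*u.$$
Here $\mu*u\ge0$, and \eqref{shift} gives $\mu*u(\sigma)\ge c\rho_k$ for
$\sigma\le\theta\tau$. By \eqref{cont}, $u$ is regular on $[\theta\tau/2,\tau]$.
Corollary \ref{C:bar}(ii), with $\sigma_0=\theta\tau/2$, $b_0=0$ and
$b=c\1_{[\sigma_0,2\sigma_0]}$, yields $u(\tau)\gtrsim\tau\rho_k$. By \eqref{ktau},
this is the lower bound in {\bf (a)}.

\section{The critical case and an example}\label{S:5}

It remains to prove that \eqref{Fra} and \eqref{QG} are equivalent in the critical
case. Let $u=u(\tau)$ and $k=k(\tau)$. By \eqref{M} and {\bf (c)}, $u$ is $C^1$ and
$\nabla u=\sum_j\nabla\Pi_ju$.

\smallskip
\emph{Sufficiency.} For a constant $c_d>0$,
\begin{equation}\label{cut}
\int_{r_j<|z|\le1}|z\cdot\nabla f(x)|J(z)\,\dif z=c_d|\nabla f(x)|\,r_jQ(r_j)/t_j.
\end{equation}
The left side is $\int|\Delta_f-\Delta_f^j|\dif z$. Splitting the integral that
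defines $Q(r_j)$ at $r_k$ gives $Q(r_j)\le2^{j-k}(1+Q(r_k))$ for $j\ge k$. Apply
Lemma \ref{L:smooth}, \eqref{Bern} and \eqref{cut} to each block, and sum using
\eqref{key}:
\begin{equation}\label{sub}
\int|\Delta_u(x,z)|\,\dif z\lesssim
\Big(1+Q(r_k)+\sum_{j\ge k}\omega(r_j)Q(r_j)\Big)\rho_k(x).
\end{equation}
Assume \eqref{QG}, and let constants depend on the supremum there. Then
$1+Q(r_k)\lesssim G(t_k)\lesssim G(\tau)$. Also
$\omega(r_j)Q(r_j)\lesssim\ell(r_j)\Gamma_{\ell_\phi}(1)$, and
$$\Gamma_{\ell_\phi}(1)\lesssim\sum_j\ell(r_j)\log(t_j/t_{j+1})
\lesssim\sum_j\ell(r_j)<\infty.$$
So the series in \eqref{sub} is bounded, and \eqref{Fra} follows.

\smallskip
\emph{Necessity.} Let $\tau\le1$. By {\bf (a)}, $u(0)\gtrsim r_k^{-d}$, while
$u(x)\lesssim|x|^{-d}$ for $|x|\ge r_k$. So $u$ falls to $u(0)/2$ within distance
$Cr_k$ of the origin. Hence there is a point $x$ with
$|\nabla u(x)|\gtrsim r_k^{-d-1}\ge t_k\rho_k(x)/r_k$. At this point, \eqref{cut},
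the upper bound and Lemma \ref{L:conv}(ii) give
\begin{align*}
\int|\Delta_u(x,z)|\,\dif z
&\ge cQ(r_k)\rho_k(x)-\int_{|z|>r_k}\big(u(x+z)+u(x)\big)J(z)\,\dif z\\
&\ge\big(cQ(r_k)-C\big)\rho_k(x).
\end{align*}
Thus \eqref{Fra} forces
$Q(\phi^{-1}(\tau))\lesssim Q(r_k)\le C(1+G(\tau))\le C'G(\tau)$, which is
\eqref{QG}. The proof of Theorem \ref{T:main} is complete. \qed

\begin{example}\label{E}
If $\beta_1>1$, then $Q$ is bounded and \eqref{QG} holds.

Now let $d=2$, $\phi(r)=r$ and $\kappa(t,x,z)=2+\cos(3\arg z)$. This is the critical
case, all hypotheses hold for every allowed $\ell$, and $Q(r)=\log(1/r)$. For
$\ell(r)=(\log(1+1/r))^{-2}$ we have $G(r)\asymp\log(\e/r)$ on $(0,1]$, so
\eqref{Fra} holds. For $\ell(r)=r^{1/2}$ we have $G=2$ on $(0,1]$, so \eqref{Fra}
fails.

When $\phi(r)=r$, the series in \eqref{sub} converges for every allowed $\ell$,
because $j\ell(r_j)\lesssim\sum_i\ell(r_i)$. So for every allowed $\kappa$ the
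integral defining $\sL^\kappa_rP_{t,s}f$ converges absolutely, and \eqref{Fra}
holds with the factor $\log(\e+1/(s-t))$ in place of $G(s-t)$. The necessity
argument shows that this factor is optimal.
\end{example}

\end{document}
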